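\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\Large The Kac-Ward formula through its values at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kac-Ward formula for the planar Ising model is proved by interpolation. Both of its sides have degree at most two in each edge weight, so it suffices to compare them at the weights $0$ and $\pm1$. A zero weight deletes its edge, and at weights $\pm1$ both sides reduce to the same product over faces. No loop expansion, Pfaffian or auxiliary graph is needed. The method also covers graphs drawn with crossings, and thereby the formula of Aizenman and Warzel for order-disorder correlators.
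\end{abstract}

\section{Preamble}

The Kac-Ward formula~\cite{KW52} expresses the square of the partition function of a planar Ising model as a determinant. The purpose of this note is to show that it follows from its zero temperature case, in which there is almost nothing left to count. We i) prove the formula for all finite planar graphs and all couplings, ii) extend the proof to graphs drawn with crossings, and iii) deduce the relation between the resolvent of the Kac-Ward matrix and order-disorder correlators. These statements are Theorems 4.1, 5.1 and 6.2 of Aizenman and Warzel~\cite{AW18}. The proof of the first, which is the main one, is complete by the end of Section~\ref{sec:KW}.

The shortest earlier proofs we know are those of Lis~\cite{Lis16}, of Chelkak, Cimasoni and Kassel~\cite{CCK17}, and of~\cite{AW18}. Each first shows that the determinant is the square of a multilinear polynomial, and then identifies the coefficients of that polynomial. Both tasks are avoided here. Apart from linear algebra, we use only three facts about the plane: a simple closed curve turns by $\pm2\pi$, an even subgraph separates the faces into two colour classes, and Euler's formula holds.

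Our one matrix computation uses a device of Cimasoni~\cite{Cim12,Cim15}, who multiplied the Kac-Ward matrix by a matrix built from the rotations around the vertices. What appears to be new is the observation that a degenerate case of this computation, applied to all subgraphs, already proves the formula.

\section{The Ising model and Kac-Ward matrices}

\subsection{The partition function}

Let $\G=(\V,\E)$ be a finite graph, possibly with multiple edges, and let $(J_e)$ be real couplings of arbitrary signs. At zero field, the energy of $\sigma\in\{\pm1\}^\V$ and the partition function are
\[
H(\sigma)=-\sum_{e=\{x,y\}\in\E}J_e\,\sigma_x\sigma_y\,,\qquad Z_\G(\beta)=\sum_\sigma e^{-\beta H(\sigma)}\,.
\]
We work with the normalized quantity
\[
\widetilde Z_\G(\beta):=Z_\G(\beta)\Big/\Big[2^{|\V|}\prod_{e\in\E}\cosh(\beta J_e)\Big]\;>\;0\,.
\]

\subsection{Kac-Ward matrices}

\begin{definition}
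In a \emph{drawing} of $\G$ the vertices are distinct points of $\mathbb R^2$, and the edges are regular piecewise $C^1$ curves without cusps which avoid the vertices except at their ends. Edges leave each vertex in distinct directions. Away from the vertices there are only finitely many multiple points, all of them transversal double points, called \emph{crossings}. A \emph{planar graph} is a graph with a drawing that has no crossings.
\end{definition}

An oriented edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reversal $\bar e$. Let $\tau(e)=-\tau(\bar e)\in\mathbb R$ be the total turning of the tangent along $e$. It is not reduced modulo $2\pi$, and it vanishes for straight edges. For $e\ne f$ with a common origin, let $\varphi(e,f)\in(0,2\pi)$ be the counterclockwise angle there from $e$ to $f$, and set $\varphi(e,e):=2\pi$. If $t(e)=o(f)$, the tangent turns between the start of $e$ and the start of $f$ by
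\begin{equation}\label{eq:angle}
\angle(e,f):=\tau(e)+\varphi(\bar e,f)-\pi\,.
\end{equation}
For straight edges and $f\neq\bar e$ this is the usual turning angle in $(-\pi,\pi)$.

\begin{definition}
The \emph{Kac-Ward matrix} of a drawing is indexed by the oriented edges, with entries
\[
\K_{e,f}:=\mathbf 1\big[\,t(e)=o(f),\ f\ne\bar e\,\big]\;e^{\frac i2\angle(e,f)}\,.
\]
Given weights $W_e=W_{\bar e}\in\mathbb C$, we write $\W:=\operatorname{diag}(W_e)$, and $w(\Gamma):=\prod_{e\in\Gamma}W_e$ for $\Gamma\subset\E$.
\end{definition}

\section{The Kac-Ward solution}\label{sec:KW}

\begin{theorem}[Kac-Ward formula]\label{thm:KW}
For every finite planar graph, with $W_e=\tanh(\beta J_e)$,
\begin{equation}\label{eq:KW}
\widetilde Z_\G(\beta)=\sqrt{\det(1-\K\W)}\,,
\end{equation}
where the square root is the positive one.
\end{theorem}

The argument of Kac and Ward was incomplete. It was taken up through expansions in loops by Sherman~\cite{She60} and Burgoyne~\cite{Bur63}, and later in~\cite{KLM13}. Direct comparisons of coefficients were carried out by Dolbilin et al.~\cite{DZMSS99} and, on surfaces, by Cimasoni~\cite{Cim10}. Among the short proofs, that of Lis~\cite{Lis16} combines two cancellation lemmas for loops with a reduction to trivalent graphs. That of~\cite{AW18} combines a graph zeta function, a discriminant computation and a signed count of pairings at each vertex. In~\cite{CCK17} the determinant is written as a squared Pfaffian, which is expanded over the dimer covers of a non-planar auxiliary graph.

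\subsection{The high temperature polynomial}

For $\Gamma\subset\E$ let $\partial\Gamma$ be the set of vertices of odd degree in $\Gamma$. Insert $e^{\beta J_e\sigma_x\sigma_y}=\cosh(\beta J_e)(1+W_e\sigma_x\sigma_y)$, with $W_e=\tanh(\beta J_e)$, and sum over the spins. This gives the classical expansion
\begin{equation}\label{eq:HT}
\sum_\sigma e^{-\beta H(\sigma)}\prod_{x\in A}\sigma_x=2^{|\V|}\prod_{e\in\E}\cosh(\beta J_e)\sum_{\partial\Gamma=A}w(\Gamma)\,,\qquad A\subset\V .
\end{equation}
In particular $\widetilde Z_\G(\beta)$ is a value of the polynomial
\[
Z(W):=\sum_{\Gamma\in\Cy}w(\Gamma)\,,\qquad \Cy:=\{\Gamma\subset\E:\partial\Gamma=\emptyset\}\,.
\]
The set $\Cy$ of \emph{even subgraphs} is a group under the symmetric difference $\sd$. We shall prove that, for all complex weights,
\begin{equation}\label{eq:poly}
\det(1-\W\K)=Z(W)^2\,.
\end{equation}
Since $\det(1-\K\W)=\det(1-\W\K)$ and $\widetilde Z_\G(\beta)>0$, this implies \eqref{eq:KW}.

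\subsection{The two sides at zero temperature}

In this subsection $\G$ is connected and has at least one edge, and all weights are $\pm1$.

Let $e^+$ be the oriented edge that follows $e$ counterclockwise around $o(e)$, so that $e^+=e$ at a vertex of degree one. Denote by $\F$ the set of cycles of the permutation $e\mapsto\bar e^{\,+}$. These are the closed walks that always take the sharpest right turn. For a planar graph they are the boundary walks of the faces, the outer face included, and we identify them with the faces. For $F\in\F$ put
\[
w(F):=\prod_{e\in F}W_e\,,\qquad \theta(F):=\sum_{e\in F}\angle(e,\bar e^{\,+})\,,
\]
where $e$ runs over the oriented edges of the walk.

\begin{lemma}\label{lem:det}
For any drawing of $\G$ and any weights $W_e=\pm1$,
\[
\det(1-\W\K)=2^{|\E|-|\V|}\prod_{F\in\F}\big(1-e^{\frac i2\theta(F)}\,w(F)\big)\,.
\]
\end{lemma}

\begin{proof}
Define three matrices by their non-zero entries:
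\[
T_{e,\bar e}=W_e\,e^{\frac i2\tau(e)},\qquad
R_{e,e^+}=e^{\frac i2\varphi(e,e^+)},\qquad
B_{e,f}=-i\,e^{\frac i2\varphi(e,f)}\quad\big(o(e)=o(f),\ e\ne f\big).
\]
Then $\W\K=TB$ by \eqref{eq:angle}, and $T^2=1$ because $W_e^2=1$. The matrices $R$ and $B$ have one diagonal block for each vertex. The consecutive angles around a vertex add up to $2\pi$, so in the block of a vertex of degree $d$,
\[
R^d=-1\,,\qquad B=-i\,(R+R^2+\dots+R^{d-1})\,.
\]
Hence $B(1-R)=-i(1+R)$, and
\begin{equation}\label{eq:factor}
(1-\W\K)(1-R)\;=\;1-R+iT(1+R)\;=\;(1+iT)(1+iTR)\,.
\end{equation}

If $M$ is a permutation matrix with weighted entries, then $\det(1-M)$ is the product, over the cycles of the permutation, of one minus the product of the entries along the cycle. This applies three times.
\begin{itemize}
\item $R$ has one cycle per vertex, with product $-1$. So $\det(1-R)=2^{|\V|}$.
\item $-iT$ has one cycle per edge, with product $-1$. So $\det(1+iT)=2^{|\E|}$.
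\item $-iTR$ has the entry $W_e\,e^{\frac i2\angle(e,\bar e^{\,+})}$ in position $(e,\bar e^{\,+})$. Its cycles are the $F\in\F$, with products $e^{\frac i2\theta(F)}w(F)$.
\end{itemize}
Taking determinants in \eqref{eq:factor} gives the claim.
\end{proof}

Identity \eqref{eq:factor} is essentially the case $W_e^2=1$ of Cimasoni's relation between the Kac-Ward operator and a Kasteleyn operator~\cite[Section 3]{Cim15}. See also the combinatorial interpretation of the critical determinant in~\cite[Section 4]{Cim12}.

\begin{lemma}\label{lem:Z}
If $\G$ is planar and $W_e=\pm1$, then
\[
Z(W)^2=2^{|\E|-|\V|}\prod_{F\in\F}\big(1+w(F)\big)\,.
\]
\end{lemma}

\begin{proof}
Since $w(\Gamma)w(\Gamma')=w(\Gamma\sd\Gamma')$, we have $Z(W)^2=|\Cy|\,Z(W)$.

For $S\subset\F$ let $\Gamma_S$ be the set of edges with exactly one side in $S$. It is an even subgraph, and $w(\Gamma_S)=\prod_{F\in S}w(F)$. In the plane every even subgraph equals $\Gamma_S$ for exactly two sets $S$, namely the two classes obtained by colouring the faces so that the colour changes precisely across that subgraph. Therefore
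\[
2Z(W)=\prod_{F\in\F}\big(1+w(F)\big)\,,\qquad |\Cy|=2^{|\F|-1}=2^{|\E|-|\V|+1}\,,
\]
where the last equality is Euler's formula.
\end{proof}

\subsection{Proof of the formula by interpolation}\label{sec:interp}

\begin{proof}[Proof of Theorem~\ref{thm:KW}]
The weight $W_e$ enters only the rows $e$ and $\bar e$ of $1-\W\K$. Thus both sides of \eqref{eq:poly} are polynomials of degree at most two in each weight. By interpolation in one variable at a time, they are identical if they agree on $\{-1,0,1\}^\E$.

Setting $W_e=0$ turns the rows $e$ and $\bar e$ into rows of the identity matrix, and removes from $Z(W)$ the subgraphs that contain $e$. On both sides it therefore amounts to erasing $e$ from the drawing. So it suffices to prove \eqref{eq:poly} for all planar graphs with weights $\pm1$. Both sides factor over connected components and equal $1$ for an isolated vertex, so we may assume that $\G$ is connected and has an edge.

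The boundary walk of a face $F$ may repeat vertices or edges. Pushed slightly into the face, however, it becomes a simple closed curve. This curve turns by $\tau(e)$ alongside an edge $e$ and by $\varphi-\pi$ at a corner of opening $\varphi\in(0,2\pi]$, hence by $\theta(F)$ in total. The tangent of a simple closed curve turns by $\pm2\pi$ (Hopf's Umlaufsatz~\cite{Hop35}), so $e^{\frac i2\theta(F)}=-1$. The right sides in Lemmas~\ref{lem:det} and~\ref{lem:Z} thus coincide.
\end{proof}

\section{The Kac-Ward formula beyond planarity}

For a general drawing, let $n_0(\Gamma)$ be the number of crossings at which both strands belong to edges of $\Gamma$, and put $\chi(\Gamma):=(-1)^{n_0(\Gamma)}w(\Gamma)$. The following extension goes back to Sherman~\cite{She60}; see also~\cite{KLM13,AW18}.

\begin{theorem}\label{thm:cross}
For every drawing of a finite graph and all complex weights,
\begin{equation}\label{eq:cross}
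\det(1-\K\W)=\Big(\sum_{\Gamma\in\Cy}\chi(\Gamma)\Big)^2 .
\end{equation}
\end{theorem}

The proof follows the same plan, with three standard facts in place of the planar ones.
\begin{enumerate}
\item[(a)] Two closed plane curves in general position meet an even number of times.
\item[(b)] If a closed plane curve in general position has $n$ double points and total turning $\theta$, then $e^{i\theta/2}=-(-1)^n$ (Whitney~\cite{Whi37}).
\item[(c)] On a closed surface, the mod 2 intersection form on $H_1(\,\cdot\,;\mathbb Z_2)$ is non-degenerate (Poincar\'e duality, \cite[Section 3.3]{Hat02}).
\end{enumerate}

\begin{proof}
By (a), the right side of \eqref{eq:cross} factors over connected components. As in Section~\ref{sec:interp}, we may therefore assume that $\G$ is connected, has an edge, and carries weights $\pm1$. Thicken the vertices to discs and the edges to bands, which pass over each other at the crossings. This gives a surface $\Sigma$ immersed in the plane, with $H_1(\Sigma;\mathbb Z_2)=\Cy$ and $|\Cy|=2^{|\E|-|\V|+1}$. Its boundary circles follow the walks $F\in\F$.

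\emph{The determinant.} Suppose $F$ runs $m_e\in\{0,1,2\}$ times along the edge $e$, and let $\Gamma_F:=\{e:m_e=1\}\in\Cy$. Near a crossing of $e$ with $e'$, the boundary circle has $m_em_{e'}$ double points in the plane, and it has no others. Their total number has the parity of $n_0(\Gamma_F)$. By (b) and Lemma~\ref{lem:det},
\begin{equation}\label{eq:detcross}
\det(1-\K\W)=2^{|\E|-|\V|}\prod_{F\in\F}\big(1+\chi(\Gamma_F)\big)\,.
\end{equation}

\emph{The sum.} We have $\chi(\Gamma\sd\Gamma')=\chi(\Gamma)\chi(\Gamma')(-1)^{b(\Gamma,\Gamma')}$ with the bilinear form
\[
b(\Gamma,\Gamma'):=\sum_{\text{crossings }(e,e')}\big(\mathbf 1_\Gamma(e)\mathbf 1_{\Gamma'}(e')+\mathbf 1_\Gamma(e')\mathbf 1_{\Gamma'}(e)\big)\pmod 2\,,
\]
in which each crossing is listed once. Represent $\Gamma,\Gamma'\in\Cy$ by transversal systems of closed curves that run along the bands of $\Sigma$. Their images in the plane meet at their intersections in $\Sigma$, and in addition at the points counted by $b$. By (a), $b$ is therefore the intersection form of $\Sigma$.

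Capping the boundary circles with discs gives a connected closed surface whose first homology is $\Cy/\Cy_0$, where $\Cy_0$ is generated by the $\Gamma_F$. By (c), the form $b(\,\cdot\,,\Gamma')$ vanishes on $\Cy$ if and only if $\Gamma'\in\Cy_0$. The usual evaluation of a squared Gauss sum now gives
\[
\Big(\sum_{\Gamma\in\Cy}\chi(\Gamma)\Big)^2
=\sum_{\Gamma,\Gamma'\in\Cy}\chi(\Gamma)\chi(\Gamma\sd\Gamma')
=\sum_{\Gamma'\in\Cy}\chi(\Gamma')\sum_{\Gamma\in\Cy}(-1)^{b(\Gamma,\Gamma')}
=|\Cy|\sum_{\Gamma'\in\Cy_0}\chi(\Gamma')\,.
\]
On $\Cy_0$ the function $\chi$ is multiplicative, and each element of $\Cy_0$ bounds exactly two complementary sets of caps. The last sum is thus $\frac12\prod_F(1+\chi(\Gamma_F))$, and the result agrees with \eqref{eq:detcross}.
\end{proof}

\section{Order-disorder correlators}

Let $\G$ be planar and $W_e=\tanh(\beta J_e)$. Let $\ell$ be a simple curve from a vertex $x_2$ to a vertex $x_1\ne x_2$, such that adding $\ell$ as an edge produces a drawing. Write $H_\ell$ for the Hamiltonian in which $J_e$ is replaced by $-J_e$ on the edges that $\ell$ crosses an odd number of times. The correlator of the two order-disorder operators of Kadanoff and Ceva~\cite{KC71} at the ends of $\ell$ is
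\[
\langle\mu_1\mu_2\rangle:=\frac1{Z_\G(\beta)}\sum_\sigma\sigma_{x_1}\sigma_{x_2}\,e^{-\beta H_\ell(\sigma)}\,.
\]
By Theorem~\ref{thm:KW} the resolvent $G:=(1-\K\W)^{-1}$ exists. The next statement is that of~\cite[Theorem 6.2]{AW18}, with the angles written as in \eqref{eq:angle}. We follow that paper in deriving it by adding $\ell$ to the graph. For related descriptions of $G$ see~\cite{Lis14,Cim15}.

\begin{theorem}
For couplings of arbitrary signs,
\begin{equation}\label{eq:OD}
\langle\mu_1\mu_2\rangle=-\operatorname{Re}\sum_{\substack{e_1:\ o(e_1)=x_1\\ e_2:\ t(e_2)=x_2}}
e^{\frac i2\angle(\ell,e_1)}\,W_{e_1}\,G(e_1,e_2)\,e^{\frac i2\angle(e_2,\ell)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Give the new edge $\ell$ the weight $s$, and let $\K',\W'$ be the matrices of the enlarged drawing. Its even subgraphs that contain $\ell$ are the sets $\Gamma\cup\{\ell\}$ with $\Gamma\subset\E$ and $\partial\Gamma=\{x_1,x_2\}$. For these, $n_0$ counts the crossings of $\Gamma$ with $\ell$. Theorem~\ref{thm:cross}, together with \eqref{eq:HT} applied to $H_\ell$, gives
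\[
\det(1-\K'\W')=Z(W)^2\,\big(1+s\langle\mu_1\mu_2\rangle\big)^2 .
\]
On the other hand, taking the Schur complement of the block $1-\K\W$ shows that this determinant equals $Z(W)^2\det(1-sM)$, where $M$ is the $2\times2$ matrix
\[
M_{a,a'}=\sum_{e_1,e_2}\K'_{a,e_1}\,W_{e_1}\,G(e_1,e_2)\,\K'_{e_2,a'}\,,\qquad a,a'\in\{\ell,\bar\ell\}\,,
\]
and $e_1,e_2$ run over the oriented edges of $\G$. Comparing the coefficients of $s$ yields $\tr M=-2\langle\mu_1\mu_2\rangle$.

The sum in \eqref{eq:OD} is $M_{\ell,\ell}$, so it remains to check that $M_{\bar\ell,\bar\ell}$ is its complex conjugate. For small real weights, the geometric series for $G$ writes the two entries as sums over the same closed walks, traversed in opposite directions. Reversal changes the sign of the total turning, and so conjugates each term. Both entries are rational in the weights, so the relation extends to all real weights at which $G$ exists.
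\end{proof}

\begin{thebibliography}{99}

\bibitem{AW18} M. Aizenman and S. Warzel, Kac-Ward formula and its extension to order-disorder correlators through a graph zeta function, \emph{J. Stat. Phys.} 173 (2018), 1755--1778. Theorem numbers refer to arXiv:1709.06052.

\bibitem{Bur63} P. N. Burgoyne, Remarks on the combinatorial approach to the Ising problem, \emph{J. Math. Phys.} 4 (1963), 1320--1326.

\bibitem{CCK17} D. Chelkak, D. Cimasoni and A. Kassel, Revisiting the combinatorics of the 2D Ising model, \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017), 309--385.

\bibitem{Cim10} D. Cimasoni, A generalized Kac-Ward formula, \emph{J. Stat. Mech.} (2010), P07023.

\bibitem{Cim12} D. Cimasoni, The critical Ising model via Kac-Ward matrices, \emph{Comm. Math. Phys.} 316 (2012), 99--126.

\bibitem{Cim15} D. Cimasoni, Kac-Ward operators, Kasteleyn operators, and s-holomorphicity on arbitrary surface graphs, \emph{Ann. Inst. Henri Poincar\'e D} 2 (2015), 113--168.

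\bibitem{DZMSS99} N. P. Dolbilin, Yu. M. Zinov'ev, A. S. Mishchenko, M. A. Shtan'ko and M. I. Shtogrin, The two-dimensional Ising model and the Kac-Ward determinant, \emph{Izv. Math.} 63 (1999), 707--727.

\bibitem{Hat02} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hop35} H. Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} 2 (1935), 50--62.

\bibitem{KW52} M. Kac and J. C. Ward, A combinatorial solution of the two-dimensional Ising model, \emph{Phys. Rev.} 88 (1952), 1332--1337.

\bibitem{KC71} L. P. Kadanoff and H. Ceva, Determination of an operator algebra for the two-dimensional Ising model, \emph{Phys. Rev. B} 3 (1971), 3918--3939.

\bibitem{KLM13} W. Kager, M. Lis and R. Meester, The signed loop approach to the Ising model: foundations and critical point, \emph{J. Stat. Phys.} 152 (2013), 353--387.

\bibitem{Lis14} M. Lis, The fermionic observable in the Ising model and the inverse Kac-Ward operator, \emph{Ann. Henri Poincar\'e} 15 (2014), 1945--1965.

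\bibitem{Lis16} M. Lis, A short proof of the Kac-Ward formula, \emph{Ann. Inst. Henri Poincar\'e D} 3 (2016), 45--53.

\bibitem{She60} S. Sherman, Combinatorial aspects of the Ising model for ferromagnetism. I. A conjecture of Feynman on paths and graphs, \emph{J. Math. Phys.} 1 (1960), 202--217.

\bibitem{Whi37} H. Whitney, On regular closed curves in the plane, \emph{Compositio Math.} 4 (1937), 276--284.

\end{thebibliography}

\end{document}
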